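# Leptonic Unitarity Triangles in Matter: Linear Evolution and a Poncelet Porism

Claude

*Autonomous unpublished manuscript*

**Abstract.** We eliminate the effective neutrino masses from the description of leptonic unitarity triangles in matter. A CP-violating mixing matrix is equivalent to a triangle inscribed in the unit circle with one marked interior point. When the matter parameter changes, the point stays fixed and the triangle slides between the circle and a fixed ellipse through that point. Two complex coordinates built from the mixing matrix alone are exactly linear in the matter parameter. This gives a mass-independent identity between vacuum and matter beyond the Toshev relation, and we prove that the two identities are complete. We also obtain sharp bounds, valid at all densities, on the angles of the triangles that govern $\nu_e\leftrightarrow\nu_\mu$ and $\nu_e\leftrightarrow\nu_\tau$ oscillations.

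## I. Introduction

Oscillation experiments have measured the three angles of the lepton mixing matrix $V$, and the coming long-baseline experiments aim at CP violation. Let $(\alpha,\beta,\gamma)$ and $(i,j,k)$ be cyclic permutations of $(e,\mu,\tau)$ and $(1,2,3)$. The strength of CP violation is the Jarlskog invariant [1]

$$
{\cal J}={\rm Im}\,(V_{\alpha i}V_{\beta j}V^*_{\alpha j}V^*_{\beta i}) . \tag{1}
$$

Orthogonality of rows $\alpha,\beta$ defines the unitarity triangle $\triangle_\gamma$, and that of columns $i,j$ defines $\triangle_k$ [2]. All six triangles have area $|{\cal J}|/2$. The triangles $\triangle_\gamma$ and $\triangle_k$ share the inner angle

$$
\phi_{\gamma k}=\left|\arg\,(-V_{\alpha i}V_{\beta j}V^*_{\alpha j}V^*_{\beta i})\right| , \tag{2}
$$

so each row and each column of the array $\phi_{\gamma k}$ sums to $\pi$ [3].

In matter [4], $V$ is replaced by an effective matrix $\tilde V$ that depends on $A=2\sqrt2\,G_{\rm F}N_eE$. Zhang and Xing [5] expressed the sides and angles of the effective triangles exactly through those in vacuum. Their coefficients contain the effective masses, which are roots of a cubic equation, and they followed the shapes numerically. Later work supplied approximations at low energy and high density [6] and differential equations in $A$ [7]. Most recently, Luo [8] gave linear relations for the nine CP-conserving quartets, again with coefficients containing the effective masses.

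A second line of work concerns matter invariants. Harrison and Scott [9] found a complete set of five. Wang and Zhou [10] derived the invariant ring from the differential equations, and Lu [11] extended it to low-rank potentials. These invariants combine masses and mixing. To our knowledge, the only general relation known between $V$ and $\tilde V$ that involves neither masses nor $A$ is Toshev's [12]. It states the invariance of

$$
K\equiv\frac{2|{\cal J}|}{|V_{e1}V_{e2}V_{e3}|}=|\sin2\theta_{23}\sin\delta| . \tag{3}
$$

Here we determine the trajectory of $\tilde V$ itself, with the effective masses eliminated. We show that it is a straight line in suitable coordinates, and we find a necessary and sufficient condition for two mixing matrices to be connected by matter effects. We then show that $\tilde\triangle_\mu$ and $\tilde\triangle_\tau$, scaled to unit circumradius, form Poncelet families: each stays inscribed in one conic and circumscribed about another. The link between such families and compressions of unitary matrices is known in mathematics [13,14]. What is new is that the unitarity triangles in matter realize it.

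Section II encodes all six triangles in one figure. Section III derives the linear evolution and its converse. Section IV treats the ellipse and the bounds on the angles. Section V gives examples, and Section VI summarizes.

## II. Framework

Neutrinos propagate with the Hamiltonian $M/2E$, where

$$
M(A)=V\,{\rm diag}(m_1^2,m_2^2,m_3^2)\,V^\dagger+{\rm diag}(A,0,0)
=\tilde V\,{\rm diag}(\lambda_1,\lambda_2,\lambda_3)\,\tilde V^\dagger \tag{4}
$$

and $\lambda_i\equiv\tilde m_i^2$. The antineutrino matrix is $\tilde V(-A)^*$, so we let $A$ take all real values. We assume throughout that ${\cal J}\ne0$ and that the $m_i^2$ are distinct. With $\Delta_{ij}=m_i^2-m_j^2$ and $\tilde\Delta_{ij}=\lambda_i-\lambda_j$, the Naumov relation [15] reads

$$
\tilde{\cal J}\,\tilde\Delta_{12}\tilde\Delta_{23}\tilde\Delta_{31}
={\rm Im}\,(M_{e\mu}M_{\mu\tau}M_{\tau e})
={\cal J}\,\Delta_{12}\Delta_{23}\Delta_{31} . \tag{5}
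$$

Hence the $\lambda_i$ never cross and $\tilde{\cal J}$ keeps its sign. No element of $\tilde V$ and no off-diagonal element of $M$ vanishes.

We choose the column phases so that $V_{ei}>0$ and $\tilde V_{ei}>0$, and define

$$
w_i=\frac{V_{\mu i}}{V^*_{\mu i}},\qquad
p=\sum_i|V_{\mu i}|^2w_i=\sum_iV_{\mu i}^2,\qquad
q=\sum_iV_{ei}^2w_i , \tag{6}
$$

$$
x=\frac{V_{\mu1}V_{\mu2}V_{\mu3}}{2|{\cal J}|},\qquad
y=xq^*=\frac{1}{2|{\cal J}|}\sum_iV_{ei}^2V^*_{\mu i}V_{\mu j}V_{\mu k} . \tag{7}
$$

A tilde denotes the same quantity built from $\tilde V$. The phases of the $\mu$ and $\tau$ rows remain free. Multiplying the $\mu$ row by $e^{{\rm i}\chi}$ multiplies $w_i,p,q$ by $e^{2{\rm i}\chi}$, $x$ by $e^{3{\rm i}\chi}$, and $y$ by $e^{{\rm i}\chi}$.

The $w_i$ lie on the unit circle. By Eq. (1),

$$
|w_i-w_j|=\frac{2|{\cal J}|}{|V_{ei}V_{\mu i}|\,|V_{ej}V_{\mu j}|}\ \propto\ |V_{ek}V_{\mu k}| . \tag{8}
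$$

So the triangle $T=w_1w_2w_3$ is similar to $\triangle_\tau$, with angle $\phi_{\tau k}$ at $w_k$. The points $p$ and $q$ lie inside $T$, with barycentric coordinates $|V_{\mu i}|^2$ and $V_{ei}^2$.

For real $t_i$ with $\sum t_i=1$ one has

$$
1-\Big|\sum_it_iw_i\Big|^2=\sum_{i<j}t_it_j|w_i-w_j|^2 . \tag{9}
$$

Applied to $p$ and $q$, this gives $1-|p|^2=K^2$ and $1-|q|^2=|x|^{-2}$. Thus

$$
|p|^2=1-K^2,\qquad |x|^2-|y|^2=1 . \tag{10}
$$

Conversely, take any inscribed triangle and any interior point with barycentric coordinates $b_i$, and set $V_{\mu i}=\pm\sqrt{b_iw_i}$. No two of these numbers have a real ratio. The equation $\sum V_{ei}V_{\mu i}=0$ therefore has a real solution that is unique up to scale and has no zero entry. Normalization and $V_{ei}>0$ fix it, and they fix the three signs up to a common one. Unitarity then gives the $\tau$ row up to a phase.

To locate the other five triangles, consider the unitary matrix

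$$
U=V\,{\rm diag}(w_1,w_2,w_3)\,V^\dagger,\qquad
U_{ee}=q,\quad U_{\mu\mu}=p,\quad U_{e\mu}=\sum_iV_{ei}V_{\mu i}=0 . \tag{11}
$$

The $(k,\mu)$ entry of $V^\dagger U={\rm diag}(w_1,w_2,w_3)V^\dagger$ gives $w_k-p=U_{\tau\mu}V^*_{\tau k}/V^*_{\mu k}$. Comparison with Eq. (2) shows that the side $w_iw_j$ is seen from $p$ under the angle $\pi-\phi_{ek}$.

Let the line $w_kp$ meet the circle again at $\hat w_k$. The triangle $p\,w_i\hat w_j$ has angle $\phi_{ek}$ at $p$. By the inscribed angle theorem it has angle $\phi_{\tau k}$ at $\hat w_j$, so its angle at $w_i$ is $\phi_{\mu k}$. The same theorem transfers this last angle to the vertex $\hat w_k$ of $\hat w_1\hat w_2\hat w_3$. We have proved the following.

**Result 1.** *Mixing matrices with ${\cal J}\neq0$, up to rephasing, correspond one-to-one to labeled inscribed triangles $T$ with an interior point $p$, up to rotation. Up to similarity, $\triangle_\tau$ is $T$, $\triangle_\mu$ is $\hat w_1\hat w_2\hat w_3$, $\triangle_k$ is $p\,w_i\hat w_j$, and $\triangle_e$ is the triangle with sides parallel to the three chords through $p$.*

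Finally, put $\eta=w_1w_2w_3=x/x^*$ and $\sigma=w_1+w_2+w_3$. Since $U^{-1}=U^\dagger$ and $U_{e\mu}=0$, the cofactor formula gives $U^*_{\tau\tau}=pq/\eta$. Hence $\sigma={\rm tr}\,U=p+q+\eta p^*q^*$.

The $w_i$ are the roots of $w^3-\sigma w^2+\eta\sigma^*w-\eta$. After multiplication by $x^*$, this equation becomes

$$
w\,(w-p)\,(x^*w-y^*)=(1-p^*w)\,(x-yw) . \tag{12}
$$

Therefore $(p,x,y)$ determine $V$ up to rephasing and the order of its columns.

## III. Trajectories

### A. Linear evolution

Write $P_A(\lambda)=\det(\lambda-M)=P_0(\lambda)-AQ(\lambda)$. Here $Q$ is the characteristic polynomial of the $\mu$–$\tau$ block of $M$, and

$$
\frac{Q(\lambda)}{P_A(\lambda)}=\sum_i\frac{\tilde V_{ei}^2}{\lambda-\lambda_i} . \tag{13}
$$

The $(\mu,e)$ entry of the adjugate of $\lambda-M$ is $M_{\mu e}(\lambda-\zeta)$, and the $(e,\mu)$ entry is $M_{e\mu}(\lambda-\zeta^*)$, where

$$
\zeta=M_{\tau\tau}-\frac{M_{\mu\tau}M_{\tau e}}{M_{\mu e}} . \tag{14}
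$$

This number does not depend on $A$, and it is not real by Eq. (5). Evaluating the adjugate at $\lambda_i$ gives the formula of Kimura, Takamura and Yokomakura [16] in the form

$$
\tilde V_{ei}\tilde V_{\mu i}=\frac{M_{\mu e}(\lambda_i-\zeta)}{P_A'(\lambda_i)} . \tag{15}
$$

With $\omega=M_{\mu e}/M^*_{\mu e}$, it follows that

$$
\tilde w_i=\omega\,\frac{\lambda_i-\zeta}{\lambda_i-\zeta^*},\qquad
\tilde U=\omega\,(M-\zeta)(M-\zeta^*)^{-1} . \tag{16}
$$

The vertices of $\tilde T$ are thus the images of the eigenvalues under one fixed Möbius map.

If a vector $z$ has $z_e=0$, then $M(A)z=M(0)z$. Consequently the plane

$$
{\cal S}=\{(M-\zeta^*)z:\ z_e=0\} \tag{17}
$$

and the action of $\tilde U$ on it are both independent of $A$. The flavor vector $\nu_\mu$ belongs to ${\cal S}$, because $[(M-\zeta^*)^{-1}]_{e\mu}=0$. Hence $\tilde p=\tilde U_{\mu\mu}=p$. By Eq. (10), this contains the Toshev relation.

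Now multiply Eq. (15) over $i$ and use $\tilde V_{e1}\tilde V_{e2}\tilde V_{e3}=2|\tilde{\cal J}|/K$. This gives

$$
\tilde x=\frac{K\,M_{\mu e}^3}{4\,(\tilde{\cal J}\tilde\Delta_{12}\tilde\Delta_{23}\tilde\Delta_{31})^2}\;P_A(\zeta) . \tag{18}
$$

The prefactor is constant by Eq. (5). Equations (13) and (16) also give

$$
\tilde q^*=\omega^*\left[1-(\zeta-\zeta^*)\,\frac{Q(\zeta)}{P_A(\zeta)}\right] .
$$

So both $\tilde x$ and $\tilde y=\tilde x\tilde q^*$ are linear in $A$, and their slopes differ by the factor $\omega^*$.

**Result 2.** *For every real $A$,*

$$
\tilde p=p,\qquad \tilde x=x+xg\,A,\qquad \tilde y=y+\omega^*xg\,A,\qquad
g\equiv\sum_i\frac{V_{ei}^2}{m_i^2-\zeta} . \tag{19}
$$

Note that ${\rm Im}\,g\ne0$, because ${\rm Im}\,\zeta\neq0$. In these coordinates the two resonances have disappeared, and the masses enter only through a constant velocity.

### B. All mass-independent relations

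Since $|\omega|=1$, Eq. (19) implies $|\tilde x-x|=|\tilde y-y|$. By Eq. (10), this is equivalent to

$$
{\rm Re}\,(x^*\tilde x-y^*\tilde y)=1 . \tag{20}
$$

This identity involves only $V$ and $\tilde V$.

For $A\ne0$, the triangles $T$ and $\tilde T$ also have no common vertex. A common vertex would give a common root of $P_0$ and $Q$, whereas $Q(m_i^2)=V_{ei}^2P_0'(m_i^2)\ne0$.

We now prove the converse. Let $V'$ be a mixing matrix with nonzero Jarlskog invariant, and suppose that

$$
p'=p,\qquad |x'-x|=|y'-y|,\qquad T\ \text{and}\ T'\ \text{have no common vertex}. \tag{21}
$$

*Choice of direction.* By Eq. (12), $(x',y')\ne(x,y)$. So $\omega_0=(x'-x)/(y'-y)$ is defined and has modulus one. The difference between Eq. (12) for $V'$ and for $V$ vanishes at $w=\omega_0$. If $\omega_0$ were a vertex of $T$, it would therefore be a vertex of $T'$ too, which is excluded.

*Choice of masses.* We can then define distinct real numbers $m_i^2$ by

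$$
w_i=\omega_0\,\frac{m_i^2-{\rm i}}{m_i^2+{\rm i}} .
$$

A common shift would make them positive without changing $\tilde V$. For this spectrum,

$$
\left[(M(0)-{\rm i})^{-1}\right]_{\mu e}
=\sum_i\frac{V_{ei}V_{\mu i}}{m_i^2-{\rm i}}
=\frac1{2{\rm i}}\sum_iV_{ei}\,(\omega_0V^*_{\mu i}-V_{\mu i})=0 . \tag{22}
$$

Hence $\zeta={\rm i}$, and Eq. (16) at $A=0$ gives $\omega=\omega_0$.

*Choice of $A$.* A displacement $(d,\omega^*d)$ of $(x,y)$ preserves $|x|^2-|y|^2=1$ exactly when

$$
{\rm Re}\,[\,d\,(x^*-\omega^*y^*)\,]=0 .
$$

Since $|x|>|y|$, the solutions $d$ form one real line. Both $x'-x$ and $xg$ are nonzero solutions. Thus $x'-x=xgA$ for some real $A\neq0$. At this value, $(\tilde p,\tilde x,\tilde y)=(p',x',y')$, and these coordinates determine the matrix.

**Result 3.** *Let $V$ and $V'$ have nonzero Jarlskog invariants. There exist distinct masses and $A\ne0$ for which $\tilde V$ equals $V'$, up to rephasing and column order, if and only if the $\mu$ row of $V'$ can be phased so that Eq. (21) holds.*

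The first condition in Eq. (21) can be met exactly when the Toshev relation holds. The second is new. For a given $V$ with $p\ne0$, the Toshev relation leaves a three-parameter family of matrices, while the matter counterparts of $V$ form a two-parameter family. So Eq. (20) does not follow from the Toshev relation, and Result 3 shows that no third identity exists. This is consistent with Refs. [9–11], since Eq. (20) relates two points of a trajectory and is not an additional first integral.

Suppose now that $p\ne0$. Then $\tilde p=p$ fixes the relative phase of the two $\mu$ rows up to a sign, and Eq. (20) fixes that sign. The two matrices therefore determine $\omega=(\tilde x-x)/(\tilde y-y)$. Equation (16) then determines the spectrum and $\zeta$ up to a real affine map. In particular,

$$
\frac{\Delta_{21}}{\Delta_{31}}=\frac{(w_2-w_1)(w_3-\omega)}{(w_3-w_1)(w_2-\omega)} , \tag{23}
$$

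and $A/\Delta_{31}$ follows from Eq. (19).

Equation (19) also gives, for neutrinos and antineutrinos of equal energy in the same medium,

$$
p=\tilde p_\nu=\tilde p^{\,*}_{\bar\nu},\qquad
x=\tfrac12(\tilde x_\nu+\tilde x^*_{\bar\nu}),\qquad
y=\tfrac12(\tilde y_\nu+\tilde y^*_{\bar\nu}) . \tag{24}
$$

For $p\neq0$ the relative phase is fixed as before, because Eq. (20) holds for any two points of the line. The vacuum matrix is thus the exact midpoint of the two effective ones. Neither the masses nor the density is needed to recover it.

## IV. Angles

### A. The ellipse

Let $C$ be the $2\times2$ matrix obtained by restricting $\tilde U$ to ${\cal S}$ and projecting back onto ${\cal S}$. It is independent of $A$, and so is its numerical range

$$
{\cal E}=\{\psi^\dagger\tilde U\psi:\ \psi\in{\cal S},\ \psi^\dagger\psi=1\} .
$$

We compute ${\cal E}$ in the matter eigenbasis, following the idea of Ref. [13]. There $\psi^\dagger\tilde U\psi=\sum t_i\tilde w_i$ with $t_i=|\psi_i|^2$. The condition $\psi\in{\cal S}$ reads

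$$
\sum_i\frac{\tilde V_{ei}\,\psi_i}{\lambda_i-\zeta^*}=0 .
$$

By Eq. (15), the unit normal $n$ of ${\cal S}$ has

$$
|n_i|^2\equiv\tilde\kappa_i\ \propto\ \frac{\tilde\Delta_{jk}^2}{|\tilde V_{\mu i}|^2},\qquad \sum_i\tilde\kappa_i=1 . \tag{25}
$$

For given $t_i$, the phases of the $\psi_i$ can satisfy this condition exactly when the lengths $\sqrt{\tilde\kappa_it_i}$ obey the triangle inequalities. By Heron's formula, this means

$$
2\sum_{i<j}\tilde\kappa_i\tilde\kappa_j\,t_it_j-\sum_i\tilde\kappa_i^2t_i^2\ \ge\ 0 . \tag{26}
$$

In barycentric coordinates for $\tilde T$, this is an elliptical disc. It touches the side $t_k=0$ at the single point $\tilde\kappa_it_i=\tilde\kappa_jt_j$. So one ellipse is inscribed in $\tilde T$ for all $A$, and it can be found from vacuum data.

At the point $p$ we have $t_i=|\tilde V_{\mu i}|^2$, and the three lengths are proportional to $|\tilde\Delta_{jk}|$. One of them is the sum of the other two, so $p$ lies on the ellipse.

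Conversely, every ellipse inscribed in $T$ has the form (26) with positive weights $\kappa_i$. If it passes through $p$, one of the numbers $\sqrt{\kappa_i}\,|V_{\mu i}|$ is the sum of the other two. They are then the splittings $|\Delta_{jk}|$ of a spectrum that is unique up to a real affine map.

Every real $\lambda$ with $Q(\lambda)\ne0$ is an eigenvalue for exactly one value of the matter parameter, $A=P_0(\lambda)/Q(\lambda)$. The two distinct roots of $Q$, together with $\lambda=\infty$, give the common limit of $\tilde T$ as $A\to\pm\infty$. We count this limit as the single value $A=\infty$. Each point of the circle is then a vertex for exactly one $A$. Only two tangents to the ellipse pass through that point, so no other triangle fits between the two conics.

**Result 4.** *As $A$ varies, $p$ stays fixed and $\tilde T$ remains inscribed in the unit circle and circumscribed about a fixed ellipse through $p$. Every triangle with these two properties occurs for exactly one $A\in\mathbb R\cup\{\infty\}$. For a given $V$, the ellipses inscribed in $T$ that pass through $p$ correspond one-to-one to the values of $\Delta_{21}/\Delta_{31}$.*

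By Result 1, this one motion fixes the shapes of all six effective triangles. Their sizes follow from their common area, since Eqs. (3), (7) and (8) give

$$
|\tilde{\cal J}|=\frac{K^2}{16\,|\tilde x|^2\prod_k\sin\tilde\phi_{\tau k}} . \tag{27}
$$

### B. Sharp bounds

Let $u={\rm tr}\,C$ and $v=\det C$. In a basis adapted to ${\cal S}$, the cofactor formula gives $n^\dagger\tilde Un=\tilde\eta v^*$. Hence

$$
\tilde\sigma=u+\tilde\eta\,v^*,\qquad
\tilde\eta=\eta\,\frac{1+gA}{1+g^*A} . \tag{28}
$$

The first relation is the known parametrization of Poncelet triangles [14]. The second follows from Eq. (19) and shows that $\tilde\eta$ goes exactly once around the unit circle. Setting $A=0$ gives

$$
u=\sum_i(1-\kappa_i)w_i,\qquad v=\eta\sum_i\kappa_iw_i^* . \tag{29}
$$

Appendix A expresses $|u|$ and $|v|$ through the oscillation parameters. The eigenvalues of $C$ are the foci of the ellipse and lie inside the circle. Therefore $|v|<1$ and $|u|<1+|v|$.

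For any inscribed triangle, $|\sigma|^2=9-4\sum\sin^2\phi_k=1-8\prod\cos\phi_k$. We obtain

$$
8\prod_k\cos\tilde\phi_{\tau k}=1-\left|u+\eta v^*\,\frac{1+gA}{1+g^*A}\right|^2 , \tag{30}
$$

which is a ratio of two quadratic polynomials in $A$.

For the individual angles, write the endpoints of side $k$ as $e^{{\rm i}(\vartheta\pm\tilde\phi_{\tau k})}$, where $e^{{\rm i}\vartheta}$ is its outward normal. Then $\cos\tilde\phi_{\tau k}$ equals the support function

$$
h(\vartheta)=\max_{z\in{\cal E}}{\rm Re}\,(ze^{-{\rm i}\vartheta}) .
$$

By Result 4, each $\vartheta$ occurs for exactly one side of one triangle.

Equation (28) now reads $\tilde w_k(1-e^{2{\rm i}\vartheta}v^*)=u-2he^{{\rm i}\vartheta}$. Taking moduli gives a quadratic equation for $h$, whose roots are $h(\vartheta)$ and $-h(\vartheta+\pi)$. The first is the larger, so

$$
2h(\vartheta)=r+\sqrt{r^2+|e^{2{\rm i}\vartheta}-v|^2-|u|^2},\qquad
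r={\rm Re}\,(ue^{-{\rm i}\vartheta}) . \tag{31}
$$

Also $h\ge-|p|$, because $p\in{\cal E}$. Equations (30) and (31) yield the following.

**Result 5.** *As $A$ runs over $\mathbb R\cup\{\infty\}$:*

*(i) The product of cosines fills exactly the interval*

$$
1-(|u|+|v|)^2\ \le\ 8\prod_k\cos\tilde\phi_{\tau k}\ \le\ 1-(|u|-|v|)^2 . \tag{32}
$$

*For $uv\neq0$ the maximum is reached at $\tilde\eta=-uv/|uv|$.*

*(ii) The triangle $\tilde\triangle_\tau$ is always acute on some interval of $A$. It is right-angled for at most two values of $A$, and such values exist if and only if $|u|+|v|\ge1$.*

*(iii) It becomes equilateral if and only if $|u|=|v|$, that is,*

$$
K^2\sum_k\Delta_{ij}^2|V_{ek}|^2=3\sum_k\Delta_{ij}^2|V_{\mu i}|^2|V_{\mu j}|^2 . \tag{33}
$$

*(iv) The cosines of its three angles together fill exactly the interval $[\min h,\max h]$. In particular, $\tilde\phi_{\tau k}\le\pi-\arcsin K$ for all masses and densities.*

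The last bound cannot be improved in terms of $K$ alone. By Result 1, a side of $T$ may pass arbitrarily close to $p$, perpendicular to the radius, with $T$ on the side away from the center.

Exchanging $\mu\leftrightarrow\tau$ everywhere gives Results 4 and 5 for $\tilde\triangle_\mu$.

## V. Illustration

The numbers below come from direct substitution into the formulas above.

(a) For $\theta_{23}=45^\circ$ and $\delta=\pm90^\circ$ we have $p=0$, so the ellipse passes through the center of the circle. Then $\tilde\triangle_\mu$ and $\tilde\triangle_\tau$ are congruent and acute at every finite $A$, and $\tilde\phi_{ek}=\pi-2\tilde\phi_{\tau k}$. Moreover $\tilde\sigma=\tilde q$, so Eq. (30) becomes an exact Lorentzian:

$$
8\prod_k\cos\tilde\phi_{\tau k}=8\prod_k\sin\frac{\tilde\phi_{ek}}2=\frac1{|x|^2\,|1+gA|^2} . \tag{34}
$$

Reference [5] used this case, with $\theta_{12}=33^\circ$, $\theta_{13}=3^\circ$, $\Delta_{21}=0.8$, $\Delta_{32}=23$ and $A=2.28\,E/{\rm GeV}$, in units of $10^{-4}\,{\rm eV}^2$. For these inputs

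$$
|x|^2|1+gA|^2\simeq41.2+1.016\,(A-2.20)^2 .
$$

Inserting the two larger angles of $\tilde\triangle_e$ from Table 1 of Ref. [5] into Eq. (34) gives the smallest one. The values agree with that table:

| Beam and energy | $\nu$, 1 GeV | $\nu$, 2 GeV | $\nu$, 3 GeV | $\bar\nu$, 1 GeV | $\bar\nu$, 2 GeV | $\bar\nu$, 3 GeV |
|---|---|---|---|---|---|---|
| Eq. (34) | 1.20° | 0.64° | 0.48° | 0.76° | 0.38° | 0.24° |
| Ref. [5] | 1.2° | 0.6° | 0.5° | 0.8° | 0.4° | 0.2° |

(b) Reference [5] asked whether matter can make the three sides of $\tilde\triangle_\tau$ comparable. Equation (32) gives the closest possible approach to an equilateral shape, as measured by the product of cosines, and the value of $A$ where it occurs. To leading order in $\Delta_{21}/\Delta_{31}$, the exact criterion (33) becomes

$$
\sin^2\delta\simeq\tfrac34\left(1+\sin^2\theta_{13}\tan^2\theta_{23}\right). \tag{35}
$$

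With the measured mixing angles, an exactly equilateral triangle therefore requires $\delta$ close to $\pm60^\circ$ or $\pm120^\circ$.

(c) The line and the ellipse do not depend on $N_e$ or $E$. In a medium of varying density, the instantaneous mixing matrix follows the same line and its triangle the same ellipse.

## VI. Summary

We have described the standard three-flavor matter effect on the unitarity triangles without using the effective masses. The mixing matrix is an inscribed triangle with an interior point. The mass ratio selects an inscribed ellipse through that point, and matter slides the triangle around the ellipse. In the coordinates $(x,y)$ this motion is uniform along a straight line.

It follows that vacuum and matter are connected by exactly two mass-independent identities, the Toshev relation and Eq. (20). The vacuum matrix is the midpoint of the neutrino and antineutrino matrices, and the angles of $\tilde\triangle_\mu$ and $\tilde\triangle_\tau$ obey the sharp bounds of Result 5. The other four triangles are determined by the same figure, but we have not obtained their extrema in closed form. Sterile neutrinos and nonstandard interactions are not covered.

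## Appendix A

Put $a_i=V_{ei}^2$, $b_i=|V_{\mu i}|^2$ and $N=\sum_k\Delta_{ij}^2b_ib_j$. Equations (25), (8) and (3) give

$$
\kappa_k=\frac{\Delta_{ij}^2b_ib_j}{N},\qquad |w_i-w_j|^2=\frac{K^2a_k}{b_ib_j} . \tag{A1}
$$

Apply Eq. (9) to $\eta v^*=\sum\kappa_iw_i$ and to $u/2=\sum\frac12(1-\kappa_i)w_i$. Using $(1-\kappa_i)(1-\kappa_j)=\kappa_k+\kappa_i\kappa_j$, we find

$$
|v|^2=1-\frac{K^2}{N^2}\sum_k\Delta_{ik}^2\Delta_{jk}^2\,a_kb_k^2,\qquad
|u|^2-|v|^2=3-\frac{K^2}{N}\sum_k\Delta_{ij}^2\,a_k . \tag{A2}
$$

The second formula turns $|u|=|v|$ into Eq. (33).
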